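\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Siegel Disks and Invariant Connected Sets]{Siegel Disks and Invariant
Connected Sets\\ of Entire Functions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30D05}

\begin{document}

\begin{abstract}
Let $f$ be a transcendental entire function with bounded singular set. Rempe
proved that if $f$ tends to infinity along a connected forward invariant set,
then all large points of this set escape. He deduced that a Siegel disk is
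bounded whenever $f$ maps its boundary homeomorphically onto itself.

We give a short proof of both results. It uses one branch of the logarithm on
the tracts of $f$, and needs neither fundamental domains nor a counting
argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main Results}

Let $U$ be an invariant Siegel disk of a nonlinear entire function $f$. When
must there be a critical point on $\partial U$? A theorem of Herman
\cite{herman} gives the following sufficient condition. \emph{If $U$ is bounded
and has Diophantine rotation number, and $f$ restricts to a homeomorphism of
$\partial U$, then $f$ has a critical point on $\partial U$.}

Siegel disks of transcendental functions can be unbounded. After treating
exponential maps in \cite{rempeexp}, Rempe showed that the boundedness
hypothesis is redundant for all functions with bounded singular set
\cite[Theorem~1]{rempe}.

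\begin{mainthm}[Boundedness of Siegel disks]\label{main:siegel}
Let $U$ be a Siegel disk of a nonlinear entire function $f$ with bounded
singular set. If $f\colon\partial U\to\partial U$ is a homeomorphism, then $U$
is bounded. If, in addition, the rotation number is Diophantine, then $f$ has a
critical point on $\partial U$.
\end{mainthm}

This is a consequence of the main theorem of that article
\cite[Theorem~5]{rempe}, which concerns the Eremenko--Lyubich class $\B$ of
transcendental entire functions with bounded singular set.

\begin{mainthm}[Escape in invariant connected sets]\label{main:escape}
Let $f\in\B$, and let $A\subset\C$ be a closed connected set with
$f(A)\subset A$. Assume that $f\colon A\to\overline{f(A)}$ is a homeomorphism.
Given $R>0$, there is $R'>0$ such that every $z\in A$ with $|z|\geq R'$
satisfies
\[
  |f^n(z)|\geq R\quad\text{for all } n\geq 0
  \qquad\text{and}\qquad f^n(z)\to\infty .
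\]
\end{mainthm}

The purpose of this note is to give a simpler proof of these two theorems.

\begin{remark}
We also obtain the more general form \cite[Theorem~3.3]{rempe} of
Theorem~\ref{main:escape}; see Corollary~\ref{cor:extendable}. Its applications
in \cite{rempe} to nonsingular Siegel disks and periodic rays involve further
arguments, which we do not revisit.
\end{remark}

\subsection*{Idea and Structure of the Proof}

The proof in \cite{rempe} starts from a curve to infinity that avoids the
tracts of $f$. Its preimages under $f$ and under $\exp$ bound
\emph{fundamental domains} and \emph{fundamental strips}, and the strips are
used to define the size of a point. One shows that $f$ doubles this size in each
fundamental domain, beyond a threshold that depends on the domain. One then
shows that the large points of $A$ occupy finitely many fundamental domains,
using the fact that these domains form a locally finite family. The later
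treatment of these tools by Benini and Rempe \cite[Section~2]{beninirempe},
which includes a proof of local finiteness, rests on the same decomposition. We
know of no other proof of the two theorems in this generality.

Our observation is that no decomposition is needed. The tracts are simply
connected and omit $0$, so they already carry a branch $L$ of the logarithm. Let
$W$ be the open set where both $f$ and $f^2$ are large. On $W$, the function
$L\circ f$ is a continuous logarithm of $f$, and Koebe's theorem gives
\[
  |L(f(z))-L(f(w))|\geq 2\,|L(z)-L(w)|
\]
for $z$ and $w$ in the same component of $W$. This holds in every component,
with no threshold. As $A$ is connected, each large $z\in A$ shares its
component with a point $w\in A$ on one fixed circle. The terms involving $w$
are bounded by compactness, so
\[
  |L(f(z))|\geq 2\,|L(z)|-c ,
\]
and Theorem~\ref{main:escape} follows by iteration.

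Several ingredients come from earlier work. The expansion estimate is due to
Eremenko and Lyubich \cite[Lemma~1]{el}. We derive it by applying Koebe's
theorem to a map that omits $0$, as in \cite{rempeconstant}. Its use for pairs
of points is standard for the logarithmic transform of $f$; see
\cite[Lemma~3.1]{rrrs} for a sharper version. The ideas of measuring size in
the logarithmic coordinate, and of using connectedness to reach a fixed circle,
are taken from \cite{rempe}. Our contribution is to combine these through $L$
and $W$, which removes the curve, the fundamental domains and strips, and the
finiteness statement.

Section~\ref{sec:tracts} proves the first inequality above, and
Section~\ref{sec:proof} deduces the theorems. Beyond elementary function
theory, we use only two facts.
\begin{itemize}
\item An entire function is a covering map over the complement of its singular
 set (see, e.g., \cite[Section~3.2]{sixsmith}).
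\item Koebe's quarter theorem: if $g$ is univalent on the disk of radius $\rho$
 about $\zeta$, then its image contains the disk of radius $\rho|g'(\zeta)|/4$
 about $g(\zeta)$.
\end{itemize}
As in \cite{rempe}, Herman's theorem enters only in the last sentence of
Theorem~\ref{main:siegel}.

\subsection*{Notation}

We write $\D_r=\{z\colon |z|<r\}$, and take closures and boundaries in $\C$.
The $n$-th iterate of $f$ is $f^n$. The \emph{singular set} $S(f)$ is the
closure of the set of critical and finite asymptotic values. A \emph{Siegel
disk} is an invariant Fatou component on which $f$ is conformally conjugate to
an irrational rotation of $\D_1$.

Following \cite{rempe}, we call a set $A$ \emph{extendable} if $f(z)\to\infty$
as $z\to\infty$ in $A$; bounded sets are extendable. If $f$ maps $A$
homeomorphically onto a closed set, then $A$ is extendable, because each set
$\{z\in A\colon |f(z)|\leq N\}$ is then compact.

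\section{Tracts and Logarithms}\label{sec:tracts}

Let $f\in\B$, and choose $K>0$ with $S(f)\cup\{f(0)\}\subset\D_K$. The
components of $\{|f|>K\}$ are the \emph{tracts} of $f$; none of them contains
$0$. Put $H=\{\zeta\colon\re\zeta>\log K\}$. The following description of
tracts is classical \cite[Section~2]{el}; we include the proof for
completeness.

\begin{lem}[Parametrization of tracts]\label{lem:tracts}
For each tract $T$ there is a conformal isomorphism $g\colon H\to T$ with
$f\circ g=\exp$.
\end{lem}

\begin{proof}
Both $f|_T$ and $\exp|_H$ are coverings of $\{|w|>K\}$, and the latter is
universal. So there is a holomorphic surjection $g\colon H\to T$ with
$f\circ g=\exp$. If $g$ is not injective, then by uniqueness of lifts it has
period $2\pi i d$ for some integer $d\geq1$. Thus $g(\zeta)=h(e^{\zeta/d})$,
where $h(u)$ is holomorphic for large $|u|$ and $f(h(u))=u^d$. This equation
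forces $h$ to have a pole at $\infty$. Hence the image under $h$ of any
punctured neighborhood of $\infty$ contains another such neighborhood, and the
same equation gives $f(z)\to\infty$ as $z\to\infty$. This is impossible, since
$f$ is transcendental.
\end{proof}

In particular, the tracts are simply connected. Choosing any branch of the
logarithm on each of them, we obtain a holomorphic function
\[
  L\colon\{|f|>K\}\to\C,\qquad e^{L(z)}=z .
\]
Set
\[
  M=e^8K,\qquad V=\{|f|>M\},\qquad W=V\cap f^{-1}(V).
\]
Since $L$ is continuous on $\overline V$, it is bounded on every bounded subset
of $V$.

Let $g$ be as in Lemma~\ref{lem:tracts}. If $\re\zeta\geq\log M$, then $g$ is
univalent and omits $0$ on the disk of radius $8$ about $\zeta$. Koebe's
theorem gives $2|g'(\zeta)|\leq|g(\zeta)|$, that is,
$|(L\circ g)'(\zeta)|\leq 1/2$. Integrating along a segment, we get
\begin{equation}\label{eq:koebe}
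  |L(g(\zeta))-L(g(\omega))|\leq\tfrac12|\zeta-\omega|
  \qquad(\re\zeta,\ \re\omega\geq\log M).
\end{equation}

\begin{lem}[Expansion on components of $W$]\label{lem:expansion}
If $z$ and $w$ lie in the same component $G$ of $W$, then
\[
  |L(f(z))-L(f(w))|\geq 2\,|L(z)-L(w)| .
\]
\end{lem}

\begin{proof}
The connected set $G$ lies in a single tract $g(H)$. Both $g^{-1}$ and
$L\circ f$ are continuous logarithms of $f$ on $G$, so they differ there by a
constant. Now apply \eqref{eq:koebe} to $\zeta=g^{-1}(z)$ and
$\omega=g^{-1}(w)$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

We keep the notation of Section~\ref{sec:tracts}, and begin with a statement
that does not assume invariance.

\begin{thm}[Escape along connected sets]\label{thm:general}
Let $f\in\B$, and let $C\subset\C$ be a connected set such that $f(z)\to\infty$
and $f^2(z)\to\infty$ as $z\to\infty$ in $C$. Given $R>0$, there is $R'>0$ such
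that the following hold for all $z\in C$ with $|z|\geq R'$.
\begin{enumerate}
\item[(a)] If $n\geq0$ and $f^m(z)\in C$ for $0\leq m<n$, then
  $|f^n(z)|\geq R$.
\item[(b)] If the whole orbit of $z$ lies in $C$, then $f^n(z)\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
The hypotheses pass to $\overline C$ by continuity, and there is nothing to
prove if $C$ is bounded. So assume that $C$ is closed and unbounded. Choose $r$
so large that $C$ meets $\D_r$ and the closed set $C_r=C\setminus\D_r$ lies in
$W$. Then $E=C\cap\partial\D_r$ is a compact subset of $W$, so there is $c>0$
with
\[
  2|L(w)|+|L(f(w))|\leq c\qquad(w\in E).
\]

Let $z\in C_r$, and let $G$ be the component of $W$ containing $z$. The set
$G\cap C_r$ is closed, because $G$ is relatively closed in $W\supset C_r$. If
$G$ missed $E$, this set would equal $C\cap(G\setminus\overline{\D_r})$, and so
it would also be open in $C$. But it is a nonempty proper subset of the
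connected set $C$. Hence $G$ contains a point $w\in E$, and
Lemma~\ref{lem:expansion} and the triangle inequality give
\begin{equation}\label{eq:growth}
  |L(f(z))|\geq 2|L(z)|-c\qquad(z\in C_r).
\end{equation}

We may assume that $R\geq r$. Choose $t\geq c+1$ such that $|L|<t$ on
$V\cap\D_R$, and put
\[
  V_n=\{z\in V\colon |L(z)|\geq t+n\}\qquad(n\geq0).
\]
These sets avoid $\D_R$, and they avoid any given bounded set when $n$ is
large. Since $C\cap V_n\subset C_r\subset f^{-1}(V)$, inequality
\eqref{eq:growth} shows that
\[
  f(C\cap V_n)\subset V_{n+1}.
\]
Let $R'=\max(R,e^t)$. As $|L(z)|\geq\log|z|$, every $z\in C$ with $|z|\geq R'$
belongs to $V_0$. Therefore $f^n(z)\in V_n$ as long as the preceding iterates
lie in $C$. This proves (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:escape}]
The set $A$ is extendable and $f(A)\subset A$, so both $f$ and $f^2$ tend to
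$\infty$ along $A$. Apply Theorem~\ref{thm:general} with $C=A$.
\end{proof}

The full statement of \cite[Theorem~3.3]{rempe} follows in the same way.

\begin{cor}[Extendable sets]\label{cor:extendable}
Let $f\in\B$, let $A$ be extendable, and let $C\subset A\cap f^{-1}(A)$ be
connected. Given $R>0$, let $X$ consist of those $z\in C$ for which
$f^n(z)\in C$ whenever $z,f(z),\dots,f^n(z)$ all lie outside $\D_R$. Then the
orbit of every sufficiently large $z\in X$ avoids $\D_R$ and tends to $\infty$.

In particular, if $A$ is extendable and connected and $f(A)\subset A$, then
this conclusion holds for every sufficiently large $z\in A$.
\end{cor}

\begin{proof}
Since $C\cup f(C)\subset A$, Theorem~\ref{thm:general} applies to $C$. Let
$z\in X$ with $|z|\geq R'$. By induction on $n$, part (a) and the definition of
$X$ give $f^n(z)\in C\setminus\D_R$ for all $n$. By (b), $f^n(z)\to\infty$. For
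the last assertion take $C=A$, in which case $X=A$.
\end{proof}

To treat Siegel disks, we must pass from the boundary to the interior. This is
done for all entire functions in \cite[Observation~3.2]{rempe}. In class $\B$
it is enough to follow a level curve of $|f|$.

\begin{lem}[From the boundary to the interior]\label{lem:boundary}
Let $f\in\B$ be injective on an open set $U$. If $\partial U$ is extendable,
then so is $U$.
\end{lem}

\begin{proof}
Let $N\geq M$. Choose $r$ so large that $|f|>N$ on $\partial U\setminus\D_r$
and $\max_{|z|=\rho}|f(z)|>N$ for all $\rho\geq r$. We show that $|f(z)|>N$ for
every $z\in U$ with $|z|>e^\pi r$.

Suppose that this fails at some $z$. Move from $z$ along the circle of radius
$|z|$ about $0$ to the first point where $|f|=N$. By Lemma~\ref{lem:tracts},
this point has the form $g(\zeta)$ with $\re\zeta=\log N$. Continue along the
arc $g(\zeta+is)$, $0\leq s\leq2\pi$. By \eqref{eq:koebe}, the points of this
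arc have modulus at least $e^{-\pi}|z|>r$. So the whole path lies outside
$\D_r$, and $|f|\leq N$ on it. It therefore misses $\partial U$ and stays in
$U$. But $g(\zeta)$ and $g(\zeta+2\pi i)$ are distinct points with the same
image under $f$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:siegel}]
Every orbit in $U$ is bounded, so it suffices to show that all sufficiently
large points of $U$ escape to $\infty$. This is clear if $f$ is a polynomial.
Otherwise $f\in\B$. Since $f$ is a homeomorphism of the closed set
$\partial U$, this set is extendable, and by Lemma~\ref{lem:boundary} so is
$U$. As $f(U)=U$, Theorem~\ref{thm:general} applies with $C=U$ and gives the
claim. Hence $U$ is bounded. The statement about critical points now follows
from Herman's theorem.
\end{proof}

\end{document}
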